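\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\oc}{\mathord{!}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\pt}[1]{\langle #1\rangle}
\newcommand{\bx}{\boxtimes}
\newcommand{\ax}[1]{\textup{\textbf{[#1]}}}

\title{Differential Categories, Pointwise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an additive model of linear logic, differentiation can be axiomatized by a
deriving transformation, by a codereliction, or by Fiore's creation operators and
creation maps. Blute, Cockett, Lemay and Seely proved that these notions coincide.
We give a short, self-contained proof of their theorem in its full generality,
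assuming neither biproducts nor negatives. The main observation is that a map out of
$\oc A_1\otimes\cdots\otimes\oc A_n$ is determined by its values on products of
generalized Dirac distributions. The bialgebra laws then reduce to the laws of
addition, and the $\nabla$-rule and the monoidal rule both follow from one instance of
the Leibniz rule.
\end{abstract}

\section{Introduction}

Differential categories \cite{BCS06} supply the categorical semantics of differential
linear logic \cite{ER}. From the start they came with two ways of differentiating. A
deriving transformation $\dd:\oc A\otimes A\to\oc A$ differentiates at an arbitrary
point, and a codereliction $\eta:A\to\oc A$ differentiates at zero. Coderelictions
correspond to the deriving transformations which commute with translation, a
condition called the $\nabla$-rule \cite[Theorem 4.12]{BCS06}. Fiore's creation
operators and creation maps \cite{Fiore} are also required to satisfy a monoidal rule.

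Blute, Cockett, Lemay and Seely \cite{BCLS}, following the conference paper of
Cockett and Lemay \cite{CL}, showed that these extra rules are automatic. For an
additive bialgebra modality, each deriving transformation satisfies the $\nabla$-rule
and so comes from a codereliction. In an additive linear category the monoidal rule
holds too, and all four notions agree
\cite[Theorems 6.9 and 6.12, Corollaries 6.6 and 6.11]{BCLS}. Recent accounts
\cite{GL,Lemay} refer to \cite{BCLS} for this result, and we know of no shorter proof
in the literature. The purpose of this paper is to give one. The complete statement is
Theorem~\ref{main}.

The proof in \cite{BCLS} has two expensive parts. The first is to establish the
bialgebra structure and its compatibility with the monoidal structure $m$, with a
separate string diagram calculation for each law \cite[Appendices A and B]{BCLS}. The
second is the monoidal rule. To reach it one passes from $\dd$ to $\eta$, expands $m$
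in terms of the bialgebra, moves $\eta$ through that expansion, and returns to $\dd$
\cite[Propositions 6.4 and 6.10]{BCLS}.

We remove both parts by using the map
$\chi:\oc(\oc A\otimes\oc B)\to\oc A\otimes\oc B$ defined in Section~\ref{coalg}. It
is a split epimorphism, for reasons unrelated to differentiation. Consequently
equations can be tested on promoted coKleisli maps $\pt{x}$, which behave like Dirac
distributions (Lemma~\ref{test}). On these, $\nabla$ adds and $m$ multiplies, so each
structural law can be read off by substitution. Next, the Leibniz rule says that a
partial derivative is the image under $\chi$ of a total derivative
(Lemma~\ref{key}). Composing this identity with $\nabla$ gives the $\nabla$-rule, and
composing it with $m$ gives the monoidal rule, in one line each. The testing lemma
also yields the equivalence between additive bialgebra modalities and monoidal
coalgebra modalities. The main theorem does not need this, so we prove it in a short
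appendix, which replaces \cite[Appendices C and D]{BCLS}.

No earlier result is assumed below, but several ideas are borrowed. We take from
\cite{BCLS} the formulas relating $\nabla$ and $m$, the proof of the constant rule,
and the maps $p_j$ and $i_j$ which stand in for a biproduct. Lemma 6.1 of that paper
exhibits a section of $\chi$ built from $\eta$, and our Proposition~\ref{nabla}
condenses its Propositions 6.2 and 6.7. The map $\chi$ is a product-free version of
the Seely isomorphism \cite{Seely,Bierman}. Calculating with Dirac distributions and
their derivatives is familiar in particular models, such as convenient vector spaces
\cite{BET} and cofree coalgebras \cite{CM}. When there are products, the description
of linear maps through coKleisli maps is developed in \cite{BCS15}. Our contribution
is to justify such calculations directly from the axioms, without products, and to
deduce both rules from Lemma~\ref{key}.

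\paragraph{Conventions and Notation:} As in \cite{BCLS}, $fg$ means $f$ followed by
$g$. Symmetric monoidal categories are taken to be strict, with unit $K$ and symmetry
$\sigma$. A map $f$ is a split epimorphism if $sf=1$ for some $s$, called a section.
Composition binds more tightly than products, and products more tightly than sums.
Results of \cite{BCLS} are numbered as in its arXiv version.

\section{Coalgebra Modalities}\label{coalg}

In this section we define the points of a coalgebra modality and show that, in the
monoidal case, they suffice to test equations.

\begin{definition}
A \textbf{coalgebra modality} \cite{BCS06} on a symmetric monoidal category is a
comonad $(\oc,\delta,\varepsilon)$ with natural cocommutative comonoid structures
$\Delta:\oc A\to\oc A\otimes\oc A$ and $e:\oc A\to K$ such that
$\delta\Delta=\Delta(\delta\otimes\delta)$.
\end{definition}

Since $\delta e=\delta\oc(\varepsilon)e=e$, the map $\delta$ is a comonoid morphism.
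So is each $\oc(f)$, by naturality.

An \textbf{element} of $A$ is a map $x:\oc X\to A$, for any object $X$. Elements which
appear in the same formula are understood to have the same domain. For elements $x$ of
$A$ and $y$ of $B$, define elements of $A\otimes B$ and of $\oc A$ by
\[ x\bx y:=\Delta(x\otimes y), \qquad\qquad \pt{x}:=\delta\oc(x). \]
The comonoid laws say that $\bx$ is associative with unit $e$ and that
$(x\bx y)\sigma=y\bx x$. Clearly $(x\bx y)(f\otimes g)=xf\bx yg$. Naturality, the
comonad laws, and the fact that $\delta$ is a comonoid morphism give
\begin{equation}\label{dirac}
\pt{x}\varepsilon=x,\quad\ \pt{x}\oc(f)=\pt{xf},\quad\ \pt{x}\delta=\pt{\pt{x}},\quad\
\pt{x}\Delta=\pt{x}\bx\pt{x},\quad\ \pt{x}e=e.
\end{equation}
We use these rules without further mention. A \textbf{point} of
$\oc A_1\otimes\cdots\otimes\oc A_n$ is an element of the form
$\pt{x_1}\bx\cdots\bx\pt{x_n}$. For $n=0$ this means $e:\oc X\to K$.

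For objects $A$ and $B$, put
\begin{gather*}
p_0:=\varepsilon\otimes e:\oc A\otimes\oc B\to A,\qquad
p_1:=e\otimes\varepsilon:\oc A\otimes\oc B\to B,\\
\chi:=\Delta\bigl(\oc(p_0)\otimes\oc(p_1)\bigr):
\oc(\oc A\otimes\oc B)\to\oc A\otimes\oc B.
\end{gather*}
Thus $p_0$ and $p_1$ send $\pt{x}\bx\pt{y}$ to $x$ and $y$, and
$\pt{z}\chi=\pt{zp_0}\bx\pt{zp_1}$.

\begin{definition}
A coalgebra modality has \textbf{enough points} if $e:\oc K\to K$ and all the maps
$\chi$ are split epimorphisms.
\end{definition}

\begin{lemma}\label{test}
For a coalgebra modality with enough points, let
$P=\oc A_1\otimes\cdots\otimes\oc A_n$ with $n\geq0$.
\begin{enumerate}[{\em (i)}]
\item If $f,g:P\to C$ satisfy $qf=qg$ for all points $q$ of $P$, then $f=g$.
\item Suppose that $\varepsilon:\oc B\to B$ is a split epimorphism. If
$f,g:P\otimes B\to C$ satisfy $(q\bx v)f=(q\bx v)g$ for all points $q$ of $P$ and
elements $v$ of $B$, then $f=g$.
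\end{enumerate}
\end{lemma}
\begin{proof}
For (i), we show by induction on $n$ that some point is a split epimorphism. Take $e$
for $n=0$ and $\pt{\varepsilon}=1$ for $n=1$. If a point $q\bx\pt{z}$ of
$\oc A_1\otimes\cdots\otimes\oc A_{n-1}\otimes\oc(\oc A_n\otimes\oc A_{n+1})$ is a
split epimorphism, then so is the point
\[ (q\bx\pt{z})(1\otimes\chi)=q\bx\pt{zp_0}\bx\pt{zp_1} \]
of $\oc A_1\otimes\cdots\otimes\oc A_{n+1}$. For (ii), apply (i) to
$(1\otimes\varepsilon)f$ and $(1\otimes\varepsilon)g$, and cancel
$1\otimes\varepsilon$.
\end{proof}

To split $\chi$, it is enough to find a comonoid morphism
$s:\oc A\otimes\oc B\to\oc(\oc A\otimes\oc B)$ such that
\begin{equation}\label{crit}
s\,\oc(p_0)=1\otimes e,\qquad\qquad s\,\oc(p_1)=e\otimes1,
\end{equation}
because then
$s\chi=(\Delta\otimes\Delta)(1\otimes\sigma\otimes1)(1\otimes e\otimes e\otimes1)=1$.

\begin{definition}
A \textbf{monoidal coalgebra modality} \cite{Bierman,BCS15} is a coalgebra modality
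with a natural transformation $m:\oc A\otimes\oc B\to\oc(A\otimes B)$ and a map
$m_K:K\to\oc K$ satisfying:
\begin{description}
\item[{[m.1]}] $(m\otimes1)m=(1\otimes m)m$, \quad
$(1\otimes m_K)m=1=(m_K\otimes1)m$, \quad $\sigma m=m\oc(\sigma)$;
\item[{[m.2]}] $m\delta=(\delta\otimes\delta)m\oc(m)$, \quad
$m_K\delta=m_K\oc(m_K)$, \quad $m\varepsilon=\varepsilon\otimes\varepsilon$, \quad
$m_K\varepsilon=1$;
\item[{[m.3]}] $m\Delta=(\Delta\otimes\Delta)(1\otimes\sigma\otimes1)(m\otimes m)$,
\quad $m_K\Delta=m_K\otimes m_K$, \quad $me=e\otimes e$, \quad $m_Ke=1$;
\item[{[m.4]}] $\delta\oc(\Delta)=\Delta(\delta\otimes\delta)m$, \quad
$\delta\oc(e)=em_K$.
\end{description}
\end{definition}

\begin{proposition}\label{monpoints}
A monoidal coalgebra modality has enough points and satisfies
\begin{equation}\label{M}
(\pt{x}\bx\pt{y})m=\pt{x\bx y},\qquad\qquad em_K=\pt{e}.
\end{equation}
\end{proposition}
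\begin{proof}
By \ax{m.3}, $m_K$ is a section of $e$ and $s:=(\delta\otimes\delta)m$ is a comonoid
morphism. By naturality of $m$, \ax{m.4} and \ax{m.1},
\[ s\,\oc(p_0)=\bigl(\delta\oc(\varepsilon)\otimes\delta\oc(e)\bigr)m
=(1\otimes em_K)m=1\otimes e. \]
The other half of \eqref{crit} is symmetric. The first equation of \eqref{M} is the
first equation of \ax{m.4} followed by $\oc(x\otimes y)$, and the second is the second
equation of \ax{m.4}.
\end{proof}

\section{Additive Bialgebra Modalities}

In this section we add sums of maps. We show that additive bialgebra modalities also
have enough points, and we use points to obtain the bialgebra structure of an additive
linear category.

\begin{definition}
An \textbf{additive symmetric monoidal category} \cite{BCS06} is a symmetric monoidal
category whose hom-sets are commutative monoids, with composition and $\otimes$
preserving $+$ and $0$ in each variable. If it carries a monoidal coalgebra modality,
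it is an \textbf{additive linear category} \cite{BCLS}.
\end{definition}

\begin{definition}
An \textbf{additive bialgebra modality} \cite{BCLS} is a coalgebra modality on an
additive symmetric monoidal category, with natural transformations
$\nabla:\oc A\otimes\oc A\to\oc A$ and $u:K\to\oc A$ satisfying:
\begin{description}
\item[{[a.1]}] $(\nabla\otimes1)\nabla=(1\otimes\nabla)\nabla$, \quad
$(1\otimes u)\nabla=1=(u\otimes1)\nabla$, \quad $\sigma\nabla=\nabla$;
\item[{[a.2]}]
$\nabla\Delta=(\Delta\otimes\Delta)(1\otimes\sigma\otimes1)(\nabla\otimes\nabla)$,
\quad $u\Delta=u\otimes u$, \quad $\nabla e=e\otimes e$, \quad $ue=1$;
\item[{[a.3]}] $\nabla\varepsilon=p_0+p_1$;
\item[{[a.4]}] $\oc(f+g)=\Delta(\oc(f)\otimes\oc(g))\nabla$, \quad $\oc(0)=eu$.
\end{description}
\end{definition}

Naturality gives $u\varepsilon=u\oc(0)\varepsilon=u\varepsilon0=0$.

\begin{proposition}\label{addpoints}
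An additive bialgebra modality has enough points and satisfies
\begin{equation}\label{A}
(\pt{x}\bx\pt{y})\nabla=\pt{x+y},\qquad\qquad eu=\pt{0}.
\end{equation}
\end{proposition}
\begin{proof}
By \ax{a.2}, $u$ is a section of $e$ and
$s:=\bigl(\delta\oc(1\otimes u)\otimes\delta\oc(u\otimes1)\bigr)\nabla$ is a comonoid
morphism. Since $(1\otimes u)p_0=\varepsilon$ and $(u\otimes1)p_0=0$,
\[ s\,\oc(p_0)=\bigl(\delta\oc(\varepsilon)\otimes\delta\oc(0)\bigr)\nabla
=(1\otimes eu)\nabla=1\otimes e. \]
The other half of \eqref{crit} is symmetric. The equations \eqref{A} are \ax{a.4}
preceded by $\delta$.
\end{proof}

The next statement is found in \cite[Theorem 3.1]{Fiore} and
\cite[Propositions 3.6 and 3.7]{BCLS}.

\begin{proposition}\label{induced}
In an additive linear category, $\nabla:=(\delta\otimes\delta)m\oc(p_0+p_1)$ and
$u:=m_K\oc(0)$ define an additive bialgebra modality. Moreover,
\begin{equation}\label{compat}
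\begin{gathered}
\nabla\delta=(\delta\otimes\delta)m\oc(\nabla),\qquad\qquad(1\otimes u)m=eu,\\
(1\otimes\nabla)m=(\Delta\otimes1\otimes1)(1\otimes\sigma\otimes1)(m\otimes m)\nabla.
\end{gathered}
\end{equation}
\end{proposition}
\begin{proof}
The equations \eqref{A} hold, because \eqref{M} gives
\[ (\pt{x}\bx\pt{y})\nabla=\pt{\pt{x}\bx\pt{y}}\oc(p_0+p_1)=\pt{x+y},
\qquad eu=\pt{e}\oc(0)=\pt{0}. \]
By Proposition~\ref{monpoints} and Lemma~\ref{test}, each law may be tested on the
point $e$, $\pt{x}$, $\pt{x}\bx\pt{y}$ or $\pt{x}\bx\pt{y}\bx\pt{z}$, according to its
domain. By \eqref{dirac}, \eqref{M} and \eqref{A}, its two sides take the same value.
In the order in which the laws are stated, these values are:
\[
\begin{array}{l@{\qquad}l}
\text{naturality of $\nabla$ and $u$} & \pt{xf+yf},\quad\pt{0}\\
\ax{a.1} & \pt{x+y+z},\quad\pt{x},\quad\pt{x+y}\\
\ax{a.2} & \pt{x+y}\bx\pt{x+y},\quad\pt{0}\bx\pt{0},\quad e,\quad e\\
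\ax{a.3} & x+y\\
\ax{a.4} & \pt{xf+xg},\quad\pt{0}\\
\eqref{compat} & \pt{\pt{x+y}},\quad\pt{0},\quad\pt{x\bx y+x\bx z}.
\end{array}
\]
\end{proof}

Throughout Sections \ref{diffcat}--\ref{equiv} we fix an additive bialgebra modality.
Whenever $m$ or a monoidal rule is mentioned, it is the one induced in an additive
linear category by Proposition~\ref{induced}.

\section{Differential Categories}\label{diffcat}

In this section we recall the rules for a natural transformation
$\dd:\oc A\otimes A\to\oc A$ and rewrite them in terms of elements. They are:
\[
\begin{array}{lll}
\ax{d.1} & \text{Constant Rule:} & \dd e=0\\
\ax{d.2} & \text{Leibniz Rule:} &
\dd\Delta=(\Delta\otimes1)\bigl(1\otimes\dd+(1\otimes\sigma)(\dd\otimes1)\bigr)\\
\ax{d.3} & \text{Linear Rule:} & \dd\varepsilon=e\otimes1\\
\ax{d.4} & \text{Chain Rule:} & \dd\delta=(\Delta\otimes1)(\delta\otimes\dd)\dd\\
\ax{d.5} & \text{Interchange Rule:} &
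(1\otimes\sigma)(\dd\otimes1)\dd=(\dd\otimes1)\dd\\
\ax{d.$\nabla$} & \nabla\text{-Rule:} & (1\otimes\dd)\nabla=(\nabla\otimes1)\dd\\
\ax{d.m} & \text{Monoidal Rule:} &
(1\otimes\dd)m=(\Delta\otimes1\otimes1)(1\otimes\sigma\otimes1)
(m\otimes\varepsilon\otimes1)\dd.
\end{array}
\]

\begin{definition}
The natural transformation $\dd$ is a \textbf{deriving transformation}
\cite{BCS06,BCLS} if it satisfies \ax{d.1}--\ax{d.5}. It is a \textbf{creation
operator} \cite{Fiore} if it satisfies \ax{d.3}, \ax{d.4}, \ax{d.$\nabla$} and
\ax{d.m}.
\end{definition}

For elements $x$ and $v$ of $A$, put
\[ \pt{x;v}:=(\pt{x}\bx v)\dd. \]
One may think of this as the derivative of $\pt{x}$ in the direction $v$. It preserves
$+$ and $0$ in $v$, and naturality of $\dd$ gives $\pt{x;v}\oc(f)=\pt{xf;vf}$.

\begin{lemma}\label{pointwise}
Every natural $\dd$ satisfies \ax{d.1}, so that $\pt{x;v}e=0$. If $\dd$ satisfies
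\ax{d.3}, then $\pt{x;v}\varepsilon=v$, and each rule below is equivalent to the
equation beside it holding for all $x$, $y$, $v$:
\[
\begin{array}{l@{\qquad}rcl}
\ax{d.2} & \pt{x;v}\Delta &=& \pt{x}\bx\pt{x;v}+\pt{x;v}\bx\pt{x}\\
\ax{d.4} & \pt{x;v}\delta &=& \pt{\pt{x};\pt{x;v}}\\
\ax{d.$\nabla$} & (\pt{x}\bx\pt{y;v})\nabla &=& \pt{x+y;v}\\
\ax{d.m} & (\pt{x}\bx\pt{y;v})m &=& \pt{x\bx y;\,x\bx v}.
\end{array}
\]
\end{lemma}
\begin{proof}
By naturality, $\dd e=\dd\oc(0)e=(\oc(0)\otimes0)\dd e=0$. The other equations are the
rules preceded by $\pt{x}\bx v$ or by $\pt{x}\bx\pt{y}\bx v$. By \ax{d.3},
$(u\otimes1)\dd$ is a section of $\varepsilon$, so Lemma~\ref{test}(ii) recovers the
rules from these equations.
\end{proof}

\section{Coderelictions}

In this section we compare the rules above with those for a natural transformation
$\eta:A\to\oc A$:
\[
\begin{array}{lll}
\ax{dC.1} & \text{Constant Rule:} & \eta e=0\\
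\ax{dC.2} & \text{Product Rule:} & \eta\Delta=\eta\otimes u+u\otimes\eta\\
\ax{dC.3} & \text{Linear Rule:} & \eta\varepsilon=1\\
\ax{dC.4} & \text{Chain Rule:} &
(1\otimes\eta)\nabla\delta=(\Delta\otimes\eta)(1\otimes\nabla)(\delta\otimes\eta)\nabla\\
\ax{dC.4$'$} & \text{Alternative Chain Rule:} &
\eta\delta=(u\otimes\eta)(\delta\otimes\eta)\nabla\\
\ax{dC.m} & \text{Monoidal Rule:} & (1\otimes\eta)m=(\varepsilon\otimes1)\eta.
\end{array}
\]

\begin{definition}
The natural transformation $\eta$ is a \textbf{codereliction} \cite{BCS06} if it
satisfies \ax{dC.1}--\ax{dC.4}. It is a \textbf{creation map} \cite{Fiore} if it
satisfies \ax{dC.3}, \ax{dC.4$'$} and \ax{dC.m}.
\end{definition}

The translation between $\dd$ and $\eta$ is the usual one \cite{BCS06,Fiore,BCLS}.

\begin{lemma}\label{dict}
The formulas $\eta=(u\otimes1)\dd$ and $\dd=(1\otimes\eta)\nabla$ give a bijection
between the natural $\dd$ satisfying \ax{d.$\nabla$} and all natural $\eta$. A
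corresponding pair satisfies \ax{d.1}, \ax{d.5} and \ax{dC.1}, and
\begin{gather*}
\ax{d.3}\Leftrightarrow\ax{dC.3},\qquad
\ax{d.4}\Leftrightarrow\ax{dC.4},\qquad
\ax{d.m}\Leftrightarrow\ax{dC.m},\\
\ax{d.2}\Rightarrow\ax{dC.2},\qquad
\ax{d.4}\Rightarrow\ax{dC.4$'$}.
\end{gather*}
\end{lemma}
\begin{proof}
By \ax{a.1}, $\dd=(1\otimes\eta)\nabla$ satisfies \ax{d.$\nabla$} and
$(u\otimes1)\dd=\eta$. Conversely, \ax{d.$\nabla$} preceded by $1\otimes u\otimes1$
reads $(1\otimes\eta)\nabla=\dd$. This gives the bijection. Rule \ax{d.1} holds by
Lemma~\ref{pointwise}, and \ax{d.5} holds because
$(\dd\otimes1)\dd=(1\otimes(\eta\otimes\eta)\nabla)\nabla$ and $\nabla$ is
commutative.

Substituting $(1\otimes\eta)\nabla$ for $\dd$ turns \ax{d.4} into \ax{dC.4}.
Precomposing \ax{d.1}--\ax{d.4} with $u\otimes1$ gives \ax{dC.1}--\ax{dC.3} and
\ax{dC.4$'$}, by \ax{a.2}. Precomposing \ax{d.m} with $1\otimes u\otimes1$ gives
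\ax{dC.m}, since $(1\otimes u)m=eu$.

Two converses remain. Given \ax{dC.3}, rule \ax{a.3} yields
$\dd\varepsilon=\varepsilon\otimes\eta e+e\otimes\eta\varepsilon=e\otimes1$. Given
\ax{dC.m}, the last equation of \eqref{compat}, preceded by $1\otimes1\otimes\eta$,
becomes \ax{d.m}.
\end{proof}

\section{Differentiation for Additive Bialgebra Modalities}\label{equiv}

In this section we prove the main theorem. Let $\dd$ be a natural transformation
satisfying \ax{d.3}, so that its rules may be used in the form given by
Lemma~\ref{pointwise}. For an element $x$ of $A$ and elements $y$, $v$ of $B$, we write
\[ z:=\pt{x}\bx\pt{y},\qquad\qquad w:=\pt{x}\bx\pt{y;v}. \]
These are elements of $\oc A\otimes\oc B$. The $\nabla$-rule prescribes the value of
$w\nabla$, and the monoidal rule that of $wm$. Note that
\begin{equation}\label{coords}
zp_0=x,\qquad zp_1=y,\qquad wp_0=0,\qquad wp_1=v,\qquad \pt{z}\chi=z.
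\end{equation}

\begin{lemma}\label{key}
If $\dd$ satisfies \ax{d.2} and \ax{d.3}, then $\pt{z;w}\chi=w$.
\end{lemma}
\begin{proof}
By \ax{d.2} and \eqref{coords},
\begin{align*}
\pt{z;w}\chi
&=\bigl(\pt{z}\bx\pt{z;w}+\pt{z;w}\bx\pt{z}\bigr)\bigl(\oc(p_0)\otimes\oc(p_1)\bigr)\\
&=\pt{x}\bx\pt{y;v}+\pt{x;0}\bx\pt{y}=w.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{nabla}
For a natural $\dd$ satisfying \ax{d.3}, the Leibniz rule \ax{d.2} is equivalent to
the $\nabla$-rule \ax{d.$\nabla$}.
\end{proposition}
\begin{proof}
\ax{d.2} $\Rightarrow$ \ax{d.$\nabla$}: Take $A=B$. Rule \ax{a.4} says that
$\chi\nabla=\oc(p_0+p_1)$. By Lemma~\ref{key} and \eqref{coords},
\[ w\nabla=\pt{z;w}\chi\nabla=\pt{z;w}\oc(p_0+p_1)=\pt{x+y;v}. \]

\noindent\ax{d.$\nabla$} $\Rightarrow$ \ax{d.2}: Let $\eta=(u\otimes1)\dd$, and define
$i_0,i_1:A\to\oc A\otimes\oc A$ by $i_0:=\eta\otimes u$ and $i_1:=u\otimes\eta$. Since
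$\eta\varepsilon=1$, $ue=1$ and $u\varepsilon=0$, we have $i_0p_0=i_1p_1=1$ and
$i_0p_1=i_1p_0=0$. The map $k:=(\oc(i_0)\otimes\oc(i_1))\nabla$ sends
$\pt{x}\bx\pt{y}$ to $\pt{xi_0+yi_1}$, and $\chi$ sends this back to
$\pt{x}\bx\pt{y}$. Hence $k\chi=1$ by Lemma~\ref{test}. Now $\Delta k=\oc(i_0+i_1)$ by
\ax{a.4}, so
\begin{align*}
\pt{x;v}\Delta k&=\pt{xi_0+xi_1;\,vi_1}+\pt{xi_0+xi_1;\,vi_0}\\
&=\bigl(\pt{x}\bx\pt{x;v}+\pt{x;v}\bx\pt{x}\bigr)k,
\end{align*}
where the second step uses \ax{d.$\nabla$} and commutativity of $\nabla$. Composing
with $\chi$ gives \ax{d.2}.
\end{proof}

\begin{proposition}\label{monoidal}
For a natural $\dd$ satisfying \ax{d.3} and \ax{d.4} in an additive linear category,
the rules \ax{d.2}, \ax{d.$\nabla$} and \ax{d.m} are equivalent.
\end{proposition}
\begin{proof}
In view of Proposition~\ref{nabla}, two implications suffice.

\smallskip\noindent\ax{d.2} $\Rightarrow$ \ax{d.m}: Put
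$b:=\chi(\varepsilon\otimes\varepsilon)$. Then $\chi m=\delta\oc(b)$, since both sides
send a point $\pt{t}$ to $\pt{tp_0\bx tp_1}$. By Lemma~\ref{key}, \ax{d.4} and
$\pt{z}\chi=z$,
\[ wm=\pt{z;w}\delta\oc(b)=\pt{\pt{z}b;\,\pt{z;w}b}
=\pt{z(\varepsilon\otimes\varepsilon);\,w(\varepsilon\otimes\varepsilon)}
=\pt{x\bx y;\,x\bx v}. \]

\noindent\ax{d.m} $\Rightarrow$ \ax{d.$\nabla$}: Take $A=B$. By \ax{d.4} and \ax{d.m},
\[ w(\delta\otimes\delta)m=\bigl(\pt{\pt{x}}\bx\pt{\pt{y};\pt{y;v}}\bigr)m=\pt{z;w}. \]
The definition of $\nabla$ now gives $w\nabla=\pt{z;w}\oc(p_0+p_1)=\pt{x+y;v}$.
\end{proof}

\begin{lemma}\label{creation}
In an additive linear category, a creation map $\eta$ satisfies \ax{dC.4}.
\end{lemma}
\begin{proof}
By Lemma~\ref{dict}, $\dd=(1\otimes\eta)\nabla$ satisfies \ax{d.3}, \ax{d.$\nabla$}
and \ax{d.m}, and it suffices to prove \ax{d.4}. Since $v\eta=\pt{0;v}$, rule
\ax{dC.4$'$} gives $\pt{0;v}\delta=\pt{\pt{0};\pt{0;v}}$. So the calculation
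$w(\delta\otimes\delta)m=\pt{z;w}$ above remains valid for $y=0$. In that case
$z\nabla=\pt{x}$ and $w\nabla=\pt{x;v}$, and the first equation of \eqref{compat} gives
\[ \pt{x;v}\delta=w\nabla\delta=\pt{z;w}\oc(\nabla)=\pt{\pt{x};\pt{x;v}}.\qedhere \]
\end{proof}

We can now assemble the result of \cite[Section 6]{BCLS}.

\begin{theorem}[Blute, Cockett, Lemay, Seely]\label{main}
For an additive bialgebra modality, the following conditions on a natural
transformation $\dd:\oc A\otimes A\to\oc A$ are equivalent:
\begin{enumerate}[{\em (i)}]
\item $\dd$ is a deriving transformation;
\item $\dd$ satisfies \ax{d.2}, \ax{d.3} and \ax{d.4};
\item $\dd$ satisfies \ax{d.$\nabla$}, \ax{d.3} and \ax{d.4}.
\end{enumerate}
A natural $\eta:A\to\oc A$ is a codereliction if and only if it satisfies \ax{dC.3}
and \ax{dC.4}. The formulas $\eta=(u\otimes1)\dd$ and $\dd=(1\otimes\eta)\nabla$ give
a bijection between deriving transformations and coderelictions.

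All of this applies to the induced modality of an additive linear category. There,
\textup{(i)--(iii)} are also equivalent to each of:
\begin{enumerate}[{\em (i)}]
\setcounter{enumi}{3}
\item $\dd$ satisfies \ax{d.m}, \ax{d.3} and \ax{d.4};
\item $\dd$ is a creation operator;
\end{enumerate}
and the coderelictions are exactly the creation maps.
\end{theorem}
\begin{proof}
Clearly (i) implies (ii). Conditions (ii) and (iii) are equivalent by
Proposition~\ref{nabla}, and together they imply (i) by Lemma~\ref{dict}. The same
lemma matches the $\dd$ satisfying (iii) with the $\eta$ satisfying \ax{dC.3} and
\ax{dC.4}. Such a $\dd$ satisfies \ax{d.2}, so such an $\eta$ also satisfies \ax{dC.1}
and \ax{dC.2}, and is a codereliction.

In an additive linear category, Proposition~\ref{monoidal} adds (iv) and (v) to the
list. A codereliction therefore satisfies \ax{dC.m} and \ax{dC.4$'$} by
Lemma~\ref{dict}, so it is a creation map. The converse is Lemma~\ref{creation}.
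\end{proof}

\section{Conclusion}

The $\nabla$-rule and the monoidal rule compute the partial derivatives in $y$ of
$x+y$ and of $x\bx y$. The Leibniz rule turns a partial derivative into a total one,
after which naturality handles the sum and the chain rule handles the product. This
argument from calculus is a proof in every additive linear category because $\chi$ has
a section.

\appendix
\section{The Converse of Proposition \ref{induced}}

In this appendix we show that the two settings of Theorem~\ref{main} are the same,
which is \cite[Theorem 3.9]{BCLS}.

\begin{theorem}
On an additive symmetric monoidal category, the construction of
Proposition~\ref{induced} is a bijection from monoidal coalgebra modalities to
additive bialgebra modalities.
\end{theorem}
\begin{proof}
Given an additive bialgebra modality, let $s$ be the section of $\chi$ from
Proposition~\ref{addpoints}, and put
\[ m:=s\,\delta\,\oc\bigl(\chi(\varepsilon\otimes\varepsilon)\bigr),\qquad\qquad
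m_K:=u\,\delta\,\oc(e). \]
By \eqref{A}, $(\pt{x}\bx\pt{y})s$ has the form $\pt{t}$, and
$\pt{t}\chi=\pt{x}\bx\pt{y}$ since $s\chi=1$. Hence
\[ (\pt{x}\bx\pt{y})m=\pt{\pt{t}\chi(\varepsilon\otimes\varepsilon)}=\pt{x\bx y},
\qquad em_K=\pt{\pt{0}e}=\pt{e}, \]
which is \eqref{M}. We now test each law on points, as in Proposition~\ref{induced}.
The common values of the two sides are:
\[
\begin{array}{l@{\qquad}l}
\text{naturality of $m$} & \pt{xf\bx yg}\\
\ax{m.1} & \pt{x\bx y\bx z},\quad\pt{x},\quad\pt{y\bx x}\\
\ax{m.2} & \pt{\pt{x\bx y}},\quad\pt{\pt{e}},\quad x\bx y,\quad e\\
\ax{m.3} & \pt{x\bx y}\bx\pt{x\bx y},\quad\pt{e}\bx\pt{e},\quad e,\quad e\\
\ax{m.4} & \pt{\pt{x}\bx\pt{x}},\quad\pt{e}.
\end{array}
\]
So we have a monoidal coalgebra modality. Neither construction changes the underlying
coalgebra modality. By Lemma~\ref{test}, \eqref{M} determines $(m,m_K)$ and \eqref{A}
determines $(\nabla,u)$. The two constructions are therefore mutually inverse.
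\end{proof}

\end{document}
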